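\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{Small shocks and collapse in rigid production networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies competitive production networks in which orders are placed before productivity shocks are known, shortages are rationed proportionally, and the scope for substituting inputs is small relative to the shocks. Firms know the risks and may order any safety margin they wish. Banks price default. We ask whether the economy becomes safe as the shocks become small.

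It does if the network is acyclic. If there is a cycle and the shocks are unbounded below, then in every equilibrium entire sectors shut down and default with probability bounded away from zero. Without leverage, a threshold decides whether this probability tends to one. It does if, in some strongly connected group of sectors, the cost shares of the inputs bought outside the group add up to less than one. If they add up to more than one in every such group, and shocks are non-degenerate Gaussian, there are equilibria in which it does not. The threshold is given by the inequalities that define Edmonds' arborescence polytope.

For independent sector shocks we give an explicit, distribution-free lower bound on the probability of collapse, and we show that leverage alone can push this probability to one. A planner who faces the same rigidity and the same rationing rule loses a vanishing fraction of first-best welfare.
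\end{abstract}

\section{Introduction}

Recent supply chain crises share a pattern. A modest shortfall of an input that cannot be replaced at short notice stops production far from where it began. Firms that have already committed to wages and loans are left without revenues. It is tempting to blame surprise: if firms knew the risks, they would order a margin of safety, and small disturbances would have small consequences.

Como, Fagnani, Luciano, Milazzo and Scarsini \cite{como} provide a general equilibrium framework in which this view can be tested. Their firms are \emph{rigid}, meaning that they order inputs before shocks are revealed. Shortages are shared proportionally among buyers, and competitive banks charge for the risk of default. The model is solved in \cite{como} for Cobb--Douglas technologies. In that case a shortage is damped at every step and no sector ever stops producing. As the shocks shrink, so do the cost of debt and the loss of welfare. The evidence on short-run disruptions, however, points to technologies close to Leontief \cite{boehm}, for which shortages are not damped and everything depends on the margins that firms choose.

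This paper determines what those choices imply. We let the size $\delta$ of the shocks tend to zero, with a substitutability parameter $\sigma$ that is small relative to $\delta$. We say that the economy \emph{collapses} when some sector produces nothing. That sector and all its direct and indirect customers then default. Protection against collapse is almost free when $\delta$ is small: a planner who must also order in advance and ration proportionally loses only $O(\delta\log(1/\delta))$ of first-best welfare (Theorem \ref{th:welfare}).

The market does not provide this protection. If the network contains a cycle and the shocks are unbounded below, the probability of collapse stays bounded away from zero in every equilibrium (Theorem \ref{th:cycle}). For this it is enough that $\sigma/\delta$ be bounded.

Our main result says when the probability tends to one. Call a strongly connected set $S$ of sectors a cluster. Let $A_{jk}$ be the cost share of good $j$ in sector $k$ in the absence of shocks, and put
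$$\kappa(S)=\sum_{k\in S}\Big(1-\sum_{j\in S}A_{jk}\Big).$$
In an unlevered economy, a cluster with $\kappa(S)<1$ shuts down with probability tending to one in every equilibrium. Conversely, if $\kappa(S)>1$ for all clusters and the shocks are non-degenerate Gaussian, there are equilibria that avoid collapse with probability bounded away from zero (Theorem \ref{th:threshold}). For two sectors that supply each other the threshold is $A_{12}+A_{21}=1$. It is reached well before the classical viability condition $A_{12}A_{21}<1$ fails.

The reason is a conflict between two constraints. A firm that maximizes expected profit cuts its order of an input until the probability that this input is its bottleneck equals the input's cost share. A cluster, on the other hand, can operate only if at least one of its sectors has its bottleneck outside the cluster, since otherwise the shortage feeds on itself. Hence the external cost shares must add up to at least one. If they do not, firms keep cutting their margins until production is almost never possible.

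Finance makes matters worse. The risk of collapse raises interest rates, which raise the prices of goods relative to labor, which induces thinner margins. For independent sector shocks we turn this feedback into an explicit inequality for the probability of collapse (Theorem \ref{th:leverage}). Take the four-sector cycle of \cite{como}, with independent Gaussian shocks. Without debt it has equilibria that operate with probability bounded away from zero. With full leverage it collapses with probability tending to one.

Section \ref{sec:lit} discusses earlier work and Section \ref{sec:model} describes the model. Section \ref{sec:eq} characterizes equilibria for small shocks, and Section \ref{sec:threshold} presents the threshold. Sections \ref{sec:lev} and \ref{sec:welfare} deal with leverage and with welfare. Section \ref{sec:ex} contains examples and Section \ref{sec:concl} concludes. All proofs are in the Appendix.

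\section{Related literature}\label{sec:lit}

Three strands of work are relevant: equilibrium models of production networks, models of rationing with given orders, and models of investment in resilience.

In the first strand, Acemoglu et al.\ \cite{acemoglu} and Baqaee and Farhi \cite{baqaee} study flexible economies, the latter with complementarities, and Bigio and La'O \cite{bigio} add financial wedges. Pellet and Tahbaz-Salehi \cite{pellet} introduce inputs that must be chosen under incomplete information. The closest paper is Como et al.\ \cite{como}. We take from it the timing, the rationing rule, the banking sector and the equation for the cost of debt. We change the technologies and allow shocks to be specific to an input.

The second strand fixes orders, or rules for ordering, and follows shortages through Leontief technologies. Elliott and Jackson \cite{elliottjackson} show that an unanticipated disruption can cost far more than Hulten's theorem predicts, and that cycles amplify it. Pichler and Farmer \cite{pichler} simulate several rationing rules. Sanabria \cite{sanabria} studies capacities, inventories and order inflation. Martin, Moran, Panja and Bouchaud \cite{martin} find, in a dynamic model, a critical level of inventories below which system-wide crises occur. Following Bak et al.\ \cite{bak} and Moran and Bouchaud \cite{moran}, they argue that competition drives firms towards that level, but their model has no prices and does not model the cost of buffers. Our results prove a static counterpart of their scenario, with optimizing firms and equilibrium prices.

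The third strand shows that private investment in resilience can be inefficient; see Amelkin and Vohra \cite{amelkin} and Capponi, Du and Stiglitz \cite{capponi}. The nearest result is that of Elliott, Golub and Leduc \cite{egl}. In their deep, tree-like networks, where links fail at random, equilibrium investment can place the economy at a percolation precipice. Our network is finite and arbitrary, no link fails, and exogenous risk is anticipated and tends to zero. Fragility comes from cycles, and its extent can be read off the input-output matrix.

Several tools are classical. The equality between a shortage probability and a cost ratio is the newsvendor rule \cite{arrow}. Selecting the greatest fixed point is the convention of Eisenberg and Noe \cite{eisenberg}. The arborescence polytope is due to Edmonds \cite{edmonds}, and we use the correlation inequality of Harris \cite{harris}. We know of no earlier link between that polytope and competitive equilibrium in production networks.

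\section{Economic model}\label{sec:model}

There are two dates, a set $\mc V=\{1,\dots,n\}$ of sectors, competitive banks, and a household that supplies one unit of labor. Each sector consists of a continuum of identical firms. Labor is treated as an input with index $0$, and the wage is $p_0=1$.

\subsection{Sectors}

Input $j$ has weight $A_{jk}\ge0$ in sector $k$, with $A_{0k}=\beta_k>0$ and $\sum_{j=0}^nA_{jk}=1$. The matrix $A=(A_{jk})_{j,k\in\mc V}$ thus has spectral radius below one, and $(I-A')^{-1}\beta=\1$. The network has nodes $\mc V\cup\{0\}$ and links $\mc E=\{(j,k):A_{jk}>0\}$. The inputs of $k$ form the set $N_k=\{j:(j,k)\in\mc E\}$.

Paths and cycles are directed and simple, and a self-loop counts as a cycle. If $k$ can be reached from sector $j$, we call $j$ a \emph{supplier} of $k$ and $k$ a \emph{customer} of $j$. For $u\in\R^{\mc E}$ and a path or cycle $Q$ we write $u(Q)=\sum_{e\in Q}u_e$, and $\|u\|=\sum_e|u_e|$.

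With inputs $z_{jk}$, sector $k$ produces
\be\label{eq:prod} y_k=F_k\big((e^{\eta_{jk}}z_{jk}/A_{jk})_{j\in N_k}\big).\ee
The function $F_k$ is continuous, non-decreasing, concave and homogeneous of degree one. For some $\sigma\ge0$ it satisfies
\be\label{eq:sandwich}\min_jt_j\le F_k(t)\le e^{\sigma}\min_jt_j .\ee
Leontief technologies have $\sigma=0$. The CES function $F_k(t)=(\sum_jA_{jk}t_j^{-1/\nu})^{-\nu}$, whose elasticity of substitution is $\nu/(1+\nu)$, satisfies \eqref{eq:sandwich} with $\sigma=\nu\log(1/\min_{e\in\mc E}A_e)$. No functional form is assumed outside Section \ref{sec:ex}.

The log-productivity shocks are $\eta=\delta Z$, where $\delta>0$ and $Z$ is a random vector in $\R^{\mc E}$. We speak of \emph{sector shocks} when $Z_{jk}=Z_k$ for all $j\in N_k$, which is the case considered in \cite{como}. If agents observe a public signal, the law of $\eta$ is to be read as the conditional one. The following holds throughout.

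\begin{assumption}\label{ass}
For some $a>0$ we have $\E e^{a\|Z\|}<\infty$ and $\delta\le a/2$. For every cycle $C$, the law of $Z(C)$ has no atoms.
\end{assumption}

At time $0$, sectors place orders $z^0_{jk}$ and the household places orders $c^0_k$. These form a \emph{plan} if $\sum_kz^0_{0k}=1$ and the total order $y^0_k=\sum_jz^0_{kj}+c^0_k$ of each good is positive. At time $1$, every buyer of good $j$ receives the same multiple $x_j$ of its order, and $x_0=1$. So $z_{jk}=x_jz^0_{jk}$, $c_k=x_kc^0_k$ and $y_k=x_ky^0_k$, and all markets clear. By \eqref{eq:prod}, the \emph{fill rates} $x_k$ must solve
\be\label{eq:fill} y^0_kx_k=F_k\big((e^{\eta_{jk}}z^0_{jk}x_j/A_{jk})_{j\in N_k}\big),\qquad k\in\mc V.\ee
The right-hand side is continuous and monotone in $x$, and it is bounded because labor is essential. Iterating from above therefore gives a greatest solution, which is measurable and dominates every subsolution. We always select it. Thus no collapse below is a mere failure to coordinate deliveries.

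Multiplying all orders of one good by a constant divides its fill rate by that constant and changes no actual quantity. We call this a \emph{change of units}. When $\eta\le0$, units can be chosen so that $x=\1$ at $\eta=0$. Then $x\le\1$, and we obtain exactly the proportional rationing of \cite{como}. When shocks can be positive, buyers share surpluses as well as shortfalls.

Revenues and liabilities are $\mc A_k=p_ky_k$ and $\mc L_k=\sum_{j\in N_k}p_jz_{jk}$. Sector $k$ borrows a fraction $\theta_k\in[0,1]$ of its liabilities at rate $r_k\ge0$. Its \emph{cost of debt} $\zeta_k$ and its profit $\pi_k$ are given by
$$e^{\zeta_k}=1+r_k\theta_k,\qquad \pi_k=\mc A_k-e^{\zeta_k}\mc L_k .$$
It \emph{defaults} when $\pi_k<0$.

\subsection{Banks}

Workers and suppliers are senior to banks. The lenders to sector $k$ break even when
\be\label{eq:bank0}\E\min\big\{(1+r_k)\theta_k\mc L_k,\ [\mc A_k-(1-\theta_k)\mc L_k]_+\big\}=\theta_k\E\mc L_k .\ee

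\subsection{Representative household}

Utility is $U(c)=\prod_k(c_k/\gamma_k)^{\gamma_k}$, with $\gamma_k>0$ and $\sum_k\gamma_k=1$. Wages, profits and default costs all accrue to the household, whose income is $1+\sum_k(\mc A_k-\mc L_k)$. We impose the budget constraint in expectation, which is the form used to derive demand in \cite{como}. By market clearing it then holds in every state.

\subsection{Equilibrium definition}

\begin{definition}\label{def:eq}
A \emph{rigid equilibrium} consists of a plan with $\E y_k>0$ for all $k$, positive prices $p$ and interest rates $r$ such that, taking prices, rates, income and the random fill rates as given:
\begin{enumerate}
\item[(i)] the orders of each sector maximize its expected profit;
\item[(ii)] the banks break even, as in \eqref{eq:bank0};
\item[(iii)] the orders of the household maximize its expected utility within its budget.
\end{enumerate}
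\end{definition}

Sector $k$ \emph{shuts down} when $y_k=0$. It still owes wages, so it defaults, and its lenders recover nothing. By \eqref{eq:sandwich}, all its customers shut down too. Our object of study is the \emph{probability of collapse}
$$D=\P(y_k=0\text{ for some }k\in\mc V).$$
A \emph{small-shock limit} is a sequence of economies with the same $A$, $\gamma$, $\theta$ and $Z$, and with arbitrary technologies, along which
$$\delta\to0,\qquad\sigma/\delta\to0 .$$
We omit the index of the sequence.

\section{Rigid equilibrium analysis}\label{sec:eq}

\subsection{Buffers, bottlenecks and cost shares}

In equilibrium every sector orders a positive amount of each of its inputs. Define the \emph{buffer} $b_{jk}$ and the random \emph{length} $W_{jk}$ of a link by
$$z^0_{jk}=A_{jk}e^{\delta b_{jk}}y^0_k,\qquad W=b+Z .$$
Then \eqref{eq:fill} reads
\be\label{eq:fill2}x_k=F_k\big((t_{jk})_{j\in N_k}\big),\qquad t_{jk}=e^{\delta W_{jk}}x_j .\ee
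A change of units replaces $b_{jk}$ by $b_{jk}+\phi_j-\phi_k$, with $\phi_0=0$. It does not affect the length of any cycle.

Let $d_k$ be the least length of a path from $0$ to $k$, with $d_0=0$. Let $\mc C_k$ be the set of cycles from which $k$ can be reached, including those through $k$, and put
$$\Omega_k=\{W(C)\ge0\text{ for all }C\in\mc C_k\}.$$
Then $\Omega_k\subseteq\Omega_j$ for $j\in N_k$, and $\Omega_0$ is the sure event.

\begin{lemma}\label{lem:path}
For every sector $k$:
\begin{enumerate}
\item[(i)] $x_k\le e^{\delta d_k+n\sigma}$;
\item[(ii)] $x_k\ge e^{\delta d_k}$ on $\Omega_k$;
\item[(iii)] $x_k=0$ if $W(C)<-n\sigma/\delta$ for some $C\in\mc C_k$.
\end{enumerate}
\end{lemma}

On $\Omega_k$ we have $d_k=\min_{j\in N_k}(d_j+W_{jk})$. The inputs that attain this minimum are the \emph{bottlenecks} of $k$, and we denote their set by $B_k$. A cycle made of bottleneck links has length zero, which is a null event by Assumption \ref{ass}. Hence, for every non-empty $S\subseteq\mc V$,
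\be\label{eq:entry}\text{almost surely on }\textstyle\bigcap_{k\in S}\Omega_k,\quad B_k\cap S=\emptyset\text{ for some }k\in S.\ee

We now turn to prices. Let $q_k=p_k\E x_k$, so that $q_0=1$. Constant returns force expected profits to be zero. Therefore
\be\label{eq:price}q_k=e^{\zeta_k}\sum_{j\in N_k}A_{jk}e^{\delta b_{jk}}q_j,\qquad \omega_{jk}=e^{\zeta_k}A_{jk}e^{\delta b_{jk}}\frac{q_j}{q_k},\ee
where $\omega_{jk}$ is the share of input $j$ in the expected cost of sector $k$. Following \cite{como}, put $\tau_k=x_k/\E x_k$ and $\eps_k=\sum_{j\in N_k}\omega_{jk}\tau_j$. Then $\mc A_k=q_ky^0_k\tau_k$ and $\mc L_k=q_ky^0_ke^{-\zeta_k}\eps_k$. Adding $(1-\theta_k)\E\mc L_k$ to both sides of \eqref{eq:bank0} turns it into
\be\label{eq:bank}\E\max\big\{e^{\zeta_k}\min\{\tau_k,\eps_k\},\ (1-\theta_k)\eps_k\big\}=1 .\ee

\subsection{Rigid equilibrium characterization}

The next result describes all equilibria in which collapse is not asymptotically certain. No bound on orders, prices or interest rates is assumed.

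\begin{proposition}\label{prop:limit}
Consider equilibria along a small-shock limit, with $\liminf D<1$. Along a subsequence, and after a change of units, $b$, $q$, $\omega$ and $\zeta$ have finite limits, and the limits of $q$ and $\omega$ are strictly positive. Denote the limits by the same letters, define $\Omega_k$ and $B_k$ from the limit buffers, and let $P_k=\P(\Omega_k)$. Then $x_k\to\1_{\Omega_k}$ almost surely and in $L^1$, and $1-D\to\P(\bigcap_k\Omega_k)>0$. Moreover:
\begin{itemize}
\item \textbf{bottlenecks:} for every $J\subseteq N_k$,
\be\label{eq:news}\P(B_k\subseteq J\mid\Omega_k)\le\sum_{j\in J}\omega_{jk};\ee
\item \textbf{prices and cost shares:}
\be\label{eq:limprice}q_k=e^{\zeta_k}\sum_{j\in N_k}A_{jk}q_j,\qquad\omega_{jk}=e^{\zeta_k}A_{jk}q_j/q_k;\ee
\item \textbf{cost of debt:}
\be\label{eq:limdebt}e^{\zeta_k}=1+\theta_k\frac{1-m_k}{m_k},\qquad m_k=\sum_{j\in N_k}\omega_{jk}\frac{P_k}{P_j}.\ee
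\end{itemize}
Only conditions (i) and (ii) of Definition \ref{def:eq} are used. The result therefore applies also to any set of sectors that contains all its suppliers, with $D$ the probability that one of these sectors shuts down.
\end{proposition}

When bottlenecks are unique, \eqref{eq:news} says that $j$ is the bottleneck of $k$ with conditional probability exactly $\omega_{jk}$. The conditioning on $\Omega_k$ is the source of the market failure. When suppliers deliver nothing, a larger order is of no use to the individual firm. It thus gives no weight to those states, although larger orders by all firms would prevent them.

\section{Network effects: the collapse threshold}\label{sec:threshold}

We first separate the networks that become safe from those that do not.

\begin{theorem}\label{th:cycle}
Let the leverage vector $\theta$ be arbitrary.
\begin{enumerate}
\item[(i)] If the network has no cycle, then $D=0$ in every equilibrium.
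\item[(ii)] Suppose that the network has a cycle, and that $Z(C)$ is unbounded below for every cycle $C$. For every $K>0$ there is $c>0$ such that every equilibrium with $\delta\le c$ and $\sigma\le K\delta$ has $D\ge c$.
\end{enumerate}
\end{theorem}

A \emph{cluster} is a set $S\subseteq\mc V$ that induces a strongly connected subgraph with at least one link. Its \emph{openness} is
\be\label{eq:kappa}\kappa(S)=\sum_{k\in S}\ \sum_{j\in N_k\setminus S}A_{jk}=|S|-\sum_{j,k\in S}A_{jk}.\ee
The following is our main result.

\begin{theorem}\label{th:threshold}
Let $\theta=0$.
\begin{enumerate}
\item[(i)] Suppose that $\kappa(S)<1$ for a cluster $S$. Along every small-shock limit and for every choice of equilibria, the probability that all sectors of $S$ and all their customers shut down tends to one.
\item[(ii)] Suppose that $\kappa(S)>1$ for every cluster $S$, and that $Z$ is Gaussian with positive definite covariance matrix $\Sigma$. There is $c>0$ such that, whenever $\delta\le c$ and $\sigma\le c\delta$, an equilibrium with $D\le1-c$ exists.
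\end{enumerate}
Part (ii) remains true for any $Z$ that has a density and, after a translation, is close enough in total variation to $N(0,\Sigma)$. The required distance depends only on $A$ and $\Sigma$.
\end{theorem}

Part (i) needs nothing on the shocks beyond Assumption \ref{ass}. Part (ii) covers Gaussian sector shocks with an arbitrarily small independent Gaussian noise on each link. By the last statement it also covers non-positive shocks: condition all entries of a Gaussian vector to be below a large constant, and subtract that constant.

For non-degenerate Gaussian shocks, Theorems \ref{th:cycle} and \ref{th:threshold} leave three regimes. The lowest equilibrium probability of collapse is zero in acyclic networks. It stays away from both zero and one if there are clusters and all have openness above one. No equilibrium keeps it away from one if some cluster has openness below one.

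The threshold has a combinatorial meaning. An \emph{arborescence} assigns to each sector one of its inputs without creating a cycle, as the bottlenecks do when the economy operates. By Edmonds' theorem \cite{edmonds}, $(A_e)_{e\in\mc E}$ is an average of arborescences if and only if the sum in \eqref{eq:kappa} is at least one for every non-empty $S$. It suffices to check clusters, by passing to a most upstream strongly connected component of $S$. Thus the economy can operate only if its input-output table is an average of possible bottleneck patterns. The proofs do not use Edmonds' theorem.

Note that a sector that uses its own good is a cluster with openness $1-A_{kk}<1$. Part (i) always applies to it.

\section{Leverage effects and defaults}\label{sec:lev}

By \eqref{eq:limdebt}, a levered sector pays in the limit the interest rate $(1-m_k)/m_k$, which is at least $\omega_{0k}(1-P_k)$. Credit spreads therefore persist when fundamental risk vanishes. We now study how they feed back into production.

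\subsection{Independent sector shocks}

\begin{theorem}\label{th:leverage}
Suppose that $\mc V$ is a cluster, that shocks are independent sector shocks, and that $\theta_k\ge\underline\theta\ge0$ for all $k$. Along every small-shock limit and for every choice of equilibria, each limit point $D^*$ of the probability of collapse satisfies
\be\label{eq:gw}D^*\ \ge\ \prod_{k\in\mc V}\left(1-\frac{\beta_k(1-D^*)}{1+\underline\theta(1-\beta_k)D^*}\right)\ \ge\ \prod_{k\in\mc V}(1-\beta_k).\ee
Moreover, $D\to1$ whenever
\be\label{eq:levcond}\sum_{k\in\mc V}\frac{\beta_k}{1+\underline\theta(1-\beta_k)}\le1 .\ee
\end{theorem}

Here a collapse is a simultaneous default of all sectors. The bounds do not depend on the laws of the shocks, which may be bounded and may differ across sectors. For $\underline\theta=0$, inequality \eqref{eq:gw} says that $D^*$ is at least the extinction probability of a branching process whose offspring is a sum of independent Bernoulli variables with means $\beta_k$. Leverage raises the bound and enlarges the region \eqref{eq:levcond}.

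\subsection{Defaults from a single shock}

Como et al.\ \cite{como} study cascades that start from one shocked sector. With complements the outcome can be extreme, whatever the cost shares.

\begin{proposition}\label{prop:single}
Consider sector shocks with $Z_k=0$ for all $k\ne o$. Suppose that the network has a cycle and that every cycle passes through $o$. For every $\theta$, along every small-shock limit and for every choice of equilibria, $o$ and all its customers shut down with probability tending to one.
\end{proposition}

\section{Welfare and policy}\label{sec:welfare}

None of these losses is forced by technology, by rigidity or by rationing.

\begin{theorem}\label{th:welfare}
Let $\sigma\le1$ and $\delta\to0$.
\begin{enumerate}
\item[(i)] Every feasible allocation, even a state-contingent one, has $\E U\le1-D+O(\delta+\sigma)$.
\item[(ii)] There is a plan which, under proportional rationing, has $D=O(\delta)$ and $\E U\ge1-O(\delta\log(1/\delta))$.
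\item[(iii)] If $\theta=0$ or the network is acyclic, equilibria along a small-shock limit have $\E U=1-D+o(1)$.
\item[(iv)] Theorem \ref{th:cycle}(ii) and Proposition \ref{prop:single} remain true if sector $k$ pays $\mu_{jk}p_j$ for input $j$, where the $\mu_{jk}>0$ are fixed taxes or subsidies settled lump sum with the household.
\end{enumerate}
\end{theorem}

Under the hypotheses of Theorem \ref{th:threshold}(i), the market thus attains a vanishing fraction of the welfare that a rigid planner attains. The plan in (ii) is a uniform quantity rule: every sector orders a margin of order $\delta\log(1/\delta)$ on every intermediate input. By (iv), no fixed system of input taxes and subsidies makes the risk of collapse vanish.

\section{Examples}\label{sec:ex}

\subsection{Directed line}

A line has no cycle. For any leverage there is no collapse, and in the small-shock limit the cost of debt vanishes and welfare tends to the first best.

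\subsection{Directed cycle}

Let $n\ge2$ sectors form a cycle, with $A_{k-1,k}=\alpha\in(0,1)$ and indices taken modulo $n$. All sectors have labor share $\beta=1-\alpha$, leverage $\theta$, and the same CES technology with parameter $\nu>0$. The only cluster has openness $n\beta$.

\begin{proposition}\label{prop:ring}
Let the sector shocks $Z_1,\dots,Z_n$ be independent standard Gaussian variables.
\begin{enumerate}
\item[(i)] An equilibrium exists for all $\delta,\nu>0$ and $\theta\in[0,1]$.
\item[(ii)] If $n\beta\le1+\theta\alpha$, then $D\to1$ in the small-shock limit, for every choice of equilibria.
\item[(iii)] If $\theta=0$ and $n\beta>1$, there are equilibria with $D\to\P(nb^*+\sum_kZ_k<0)\in(0,1)$ in the small-shock limit. Here $b^*$ is the unique solution of
\be\label{eq:ring}\P\Big(mb+\sum_{k=1}^mZ_k>0\text{ for }m=1,\dots,n\ \Big|\ nb+\sum_{k=1}^nZ_k>0\Big)=\beta .\ee
\end{enumerate}
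\end{proposition}

For $n=2$ and $\alpha=1/4$, the solution is $b^*=0$. Two unlevered sectors, each spending a quarter of its budget on the other's good, shut down half of the time in these equilibria as the shocks vanish.

The cycle examined in \cite{como} has $n=4$ and $\alpha=0.6$, so $n\beta=1.6$. Without debt, part (iii) applies, and \eqref{eq:gw} gives $D^*>0.22$ for all equilibria. With $\theta=1$ we have $1+\theta\alpha=1.6$, and part (ii) applies. Leverage alone turns a risk of collapse into a near certainty.

For the same network, with Cobb--Douglas technologies and one exponential shock, the default probabilities tabulated in \cite{como} range from about $32\%$ to $72\%$. With strong complements, Proposition \ref{prop:single} shows that all four tend to one.

\section{Summary and conclusions}\label{sec:concl}

When orders are rigid and inputs are strong complements, anticipating shocks does not make a competitive economy safe. Firms choose their margins so that bottleneck probabilities match cost shares. Margins then shrink together with the shocks, and a cyclic network remains exposed to collapse. If the cost shares are not an average of feasible bottleneck patterns, collapse becomes almost certain. Debt can move an economy into this regime, while a small uniform margin would remove nearly all the loss.

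The results have limits. The model is static and has no inventories, so a shutdown is the end point of repeated rounds of rationing, and we say nothing on its speed. Existence is proved in Theorem \ref{th:threshold}(ii) and Proposition \ref{prop:ring}; the other statements hold for every equilibrium that exists. We have not settled the boundary case $\kappa(S)=1$ in general. Nor have we found the exact threshold under leverage, or under pure sector shocks on an arbitrary network, where Proposition \ref{prop:single} shows that it can be more demanding.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:path}}

By \eqref{eq:sandwich} and \eqref{eq:fill2}, $x_k\le e^{\sigma+\delta W_{jk}}x_j$ for every link. Chaining this along a shortest path gives (i). Chaining it around a cycle with $\delta W(C)+n\sigma<0$ shows that $x$ vanishes on the cycle, and hence at every customer. This gives (iii).

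On $\Omega_k$, the equation $d_i=\min_j(d_j+W_{ji})$ holds at $k$ and at all its suppliers. The vector equal to $e^{\delta d_i}$ at these sectors and to zero at the others is then a subsolution of \eqref{eq:fill2}. This gives (ii). \qed

\subsection{Proof of Proposition \ref{prop:limit}}\label{app:limit}

We pass to subsequences without mention. In particular, $D$ converges to a limit below one, and the shares $\omega$ converge to some $\omega^*$. In this proof, limits of parameters carry a star.

\medskip\noindent\emph{Step 1: fill rates.}
By Lemma \ref{lem:path}(iii), $\P(b(C)+Z(C)\ge-n\sigma/\delta)\ge1-D$ for every cycle. So there is a constant $K_0>0$ with $b(C)\ge-K_0$ for all cycles. The lengths $b_e+K_0$ then have no negative cycle. Change units using as $\phi_k$ the distance from $0$ to $k$ for these lengths. Afterwards $b_e\ge-K_0$ for all links, with equality along some path from $0$ to each sector.

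We may assume that $b\to b^*\in[-K_0,+\infty]^{\mc E}$. Define $W$, $d_k$, $\Omega_k$ and $B_k$ from $b^*$. Every $d_k$ is finite, and links with $b^*_e=+\infty$ are never bottlenecks. Almost surely no cycle has length zero, so \eqref{eq:entry} holds.

Since $\sigma/\delta\to0$, Lemma \ref{lem:path} shows that, almost surely,
\be\label{eq:conv}\delta^{-1}\log x_k\to d_k\ \text{ on }\Omega_k,\qquad x_k=0\text{ eventually, off }\Omega_k .\ee
It also gives $x_k\le e^{\delta\|Z\|+n\sigma}$. By dominated convergence, $x_k\to\1_{\Omega_k}$ in $L^1$ and $1-D\to\P(\bigcap_k\Omega_k)$. Hence $P_k>0$, and $\tau_k\to\1_{\Omega_k}/P_k$ almost surely and in $L^1$.

\medskip\noindent\emph{Step 2: a deviation.}
Fix $J\subseteq N_k$ and $h>0$. Let a firm of sector $k$ multiply its orders of the inputs in $J$ by $e^{\delta h}$. Its output never falls. On the event
$$G=\Big\{x_k>0,\ \min_{j\in N_k\setminus J}t_{jk}\ge e^{\delta h}\min_{j\in N_k}t_{jk}\Big\}$$
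its output is multiplied by at least $e^{\delta h-\sigma}$, by \eqref{eq:sandwich}. Before the deviation, expected revenue equals expected cost. Since the deviation is not profitable,
\be\label{eq:dev}(e^{\delta h-\sigma}-1)\,\E[\tau_k\1_G]\le(e^{\delta h}-1)\sum_{j\in J}\omega_{jk}.\ee
Divide by $\delta h$ and use \eqref{eq:conv} and Fatou's lemma. This gives
$$\P\Big(\min_{j\in N_k\setminus J}(d_j+W_{jk})>d_k+h\ \Big|\ \Omega_k\Big)\le\sum_{j\in J}\omega^*_{jk}.$$
Letting $h\downarrow0$ proves \eqref{eq:news}. Two facts follow.
\begin{enumerate}
\item[(a)] If $b^*_e=+\infty$, then $\omega^*_e=0$. To see this, let $J$ consist of the inputs with finite limit buffer.
\item[(b)] Every sector is reached from $0$ through links with $\omega^*_e>0$. Indeed, by \eqref{eq:entry} and by \eqref{eq:news} with $J=N_k\setminus S$, such a link enters every non-empty $S\subseteq\mc V$.
\end{enumerate}

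\noindent\emph{Step 3: the cost of debt.}
In $L^1$ we have $\eps_k\to\sum_j\omega^*_{jk}\1_{\Omega_j}/P_j$. Let $m_k=\sum_j\omega^*_{jk}P_k/P_j$, which lies in $[P_k,1]$. On $\Omega_k$ the limit of $\eps_k$ equals $m_k/P_k$, which does not exceed the limit of $\tau_k$. Off $\Omega_k$ the limit of $\tau_k$ is zero. So $\E\min\{\tau_k,\eps_k\}\to m_k$.

By \eqref{eq:bank}, $e^{\zeta_k}\le1/\E\min\{\tau_k,\eps_k\}$. Thus $\zeta_k$ is bounded, and we may assume that $\zeta_k\to\zeta^*_k$. Passing to the limit in \eqref{eq:bank} gives
$$e^{\zeta^*_k}m_k+(1-\theta_k)(1-m_k)=1,$$
which is \eqref{eq:limdebt}.

\medskip\noindent\emph{Step 4: prices.}
Consider a link with $\omega^*_{jk}>0$. By (a), $\delta b_{jk}\to0$, so by \eqref{eq:price} the ratio $q_k/q_j$ has a finite positive limit. By (b) and $q_0=1$, each $q_k$ has a finite positive limit.

For every link, \eqref{eq:price} now shows that $\omega_{jk}\ge A_{jk}e^{-\delta K_0}q_j/q_k$ stays away from zero. So $\omega^*$ is strictly positive, and $b^*$ is finite by (a). Passing to the limit in \eqref{eq:price} gives \eqref{eq:limprice}. \qed

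\subsection{Proof of Theorem \ref{th:cycle}}

Part (i) follows from Lemma \ref{lem:path}(ii).

If (ii) fails, there are equilibria with $\delta\to0$, $\sigma\le K\delta$ and $D\to0$. By Lemma \ref{lem:path}(iii), $\P(b(C)+Z(C)<-nK)\to0$. As $Z(C)$ is unbounded below, $b(C)\to+\infty$ for every cycle. Change units and extract limits $b^*$ and $\omega^*$ as in Step 1 of Appendix \ref{app:limit}. Every cycle contains a link with $b^*_e=+\infty$.

For each realization of $Z$, all cycles eventually have positive length. So $\delta^{-1}\log x_k$ is eventually bounded, by Lemma \ref{lem:path}. Hence $\tau_k\to1$ and $\eps_k\to1$ in $L^1$, and $\zeta_k\to0$ by \eqref{eq:bank}.

Apply \eqref{eq:dev} with $J$ the set of inputs with finite limit buffer, and with $h>K$. Then $\1_G\to1$ almost surely, so $\sum_{j\in J}\omega^*_{jk}\ge1-K/h$. Since $h$ is arbitrary, fact (a) holds. The links with $\omega^*_e>0$ therefore contain no cycle. One of them enters each sector, so fact (b) holds too. Step 4 now shows that $b^*$ is finite, a contradiction. \qed

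\subsection{Proof of Theorem \ref{th:threshold}}

\noindent\emph{Part (i).}
Fix $k\in S$ and suppose that $\P(y_k>0)$ does not tend to zero. When $y_k>0$, all suppliers of $k$ produce. So Proposition \ref{prop:limit} applies to the set formed by $k$ and its suppliers, which contains $S$. Since $\theta=0$, we have $\zeta=0$, and \eqref{eq:limprice} gives $q=\1$ and $\omega=A$ on this set.

The events $\Omega_i$, $i\in S$, coincide because $S$ is strongly connected. By \eqref{eq:news} and \eqref{eq:entry},
$$\kappa(S)\ge\sum_{i\in S}\P(B_i\cap S=\emptyset\mid\Omega_k)\ge1,$$
a contradiction. Thus $\P(y_k=0)\to1$, and all customers of $k$ shut down with it.

\medskip
For part (ii) we need two lemmas. Fix a Borel selection $g(t)$ of supergradients of $F_k$ on the open orthant, for instance the one of least norm. On $\{x_k>0\}$ define the elasticities $s_{jk}=g_j(t)t_j/F_k(t)$ at $t=(t_{jk})_{j\in N_k}$, and set them to zero elsewhere. By monotonicity and homogeneity they are non-negative and add up to one on $\{x_k>0\}$. Put
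$$\Psi_{jk}(b)=\E[\tau_ks_{jk}],\qquad\Phi_{jk}(b)=\P(B_k=\{j\}\mid\Omega_k).$$
The function $\Phi$ does not depend on $\delta$ or on the technologies.

\begin{lemma}\label{lem:suff}
\begin{enumerate}
\item[(i)] Let $b$ be such that $\E x_k>0$ for all $k$. Let $q>0$, $\zeta\ge0$ and $\omega$ satisfy \eqref{eq:price}, \eqref{eq:bank} and $\Psi(b)=\omega$. Then there is an equilibrium with buffers $b$.
\item[(ii)] Along a small-shock limit let $b\to b^*\in\R^{\mc E}$. Suppose that, at $b^*$, $\P(\Omega_k)>0$ and $B_k$ is almost surely a singleton on $\Omega_k$. Then $\Psi_{jk}(b)\to\Phi_{jk}(b^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $p_k=q_k/\E x_k$ and choose $r_k$ with $1+r_k\theta_k=e^{\zeta_k}$. This is possible because \eqref{eq:bank} forces $\zeta_k=0$ when $\theta_k=0$. By \eqref{eq:price}, the matrix $A^b=(A_{jk}e^{\delta b_{jk}})_{j,k\in\mc V}$ has spectral radius below one. Let $c^0_k$ be proportional to $\gamma_k/q_k$, let $y^0=(I-A^b)^{-1}c^0$, and choose the scale so that total labor is one. This is a plan with buffers $b$.

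The banks break even by \eqref{eq:bank}. Expected utility is $U(c^0)\,\E\prod_kx_k^{\gamma_k}$, and expected spending $\sum_kq_kc^0_k$ equals expected income by market clearing. So the household optimizes.

Suppose that a firm multiplies its orders by factors $\lambda_j\ge0$. On $\{x_k=0\}$ some input is missing and output remains zero. On $\{x_k>0\}$ concavity bounds output by $y_k\sum_js_{jk}\lambda_j$. Expected revenue is thus at most $q_ky^0_k\sum_j\omega_{jk}\lambda_j$, which is the expected cost including interest. Equality holds at $\lambda=\1$, so firms optimize.

(ii) If $t_j\ge e^{\delta h}\min_it_i$, dividing $t_j$ by $e^{\delta h}$ leaves the minimum unchanged. By \eqref{eq:sandwich} and concavity, $e^{-\sigma}\le1-s_{jk}(1-e^{-\delta h})$. Hence $s_{jk}\le\sigma/(1-e^{-\delta h})$, which tends to zero for fixed $h>0$. Statement \eqref{eq:conv} holds here too, by Lemma \ref{lem:path}. So $x_ks_{jk}$ tends almost surely to the indicator of $\Omega_k\cap\{B_k=\{j\}\}$, and dominated convergence applies.
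\end{proof}

If $Z$ has a density, distinct paths have distinct lengths almost surely, so bottlenecks are unique. We want to solve $\Psi=\omega$, which is close to $\Phi=A$. The next lemma excludes spurious solutions on the boundary of a large box. It is the only place where openness is used.

\begin{lemma}\label{lem:box}
Let $Z\sim N(0,\Sigma)$ with $\Sigma$ positive definite, and let $\kappa(S)>1$ for all clusters. There is an integer $M\ge1$ such that no $b\in[-M,M^2]^{\mc E}$ has all of the following properties:
\begin{enumerate}
\item[(P1)] $\min_{j\in N_k}b_{jk}=-M$ for every $k$;
\item[(P2)] $\Phi_e(b)\le A_e+1/M$ for every link with $b_e<M^2$;
\item[(P3)] $\Phi_e(b)\ge A_e-1/M$ for some link with $b_e=M^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that such a $b$ exists for every $M$, and let $M\to\infty$. Along a subsequence, each $b(C)$ is either bounded below or tends to $-\infty$. Constants implicit in $O(\cdot)$ do not depend on $M$.

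\medskip\noindent\emph{Case 1: every $b(C)$ is bounded below.}
Then each $\P(\Omega_k)$ stays away from zero. For large $M$, the links with $b_e=-M$ contain no cycle. By (P1) they contain a path from $0$ to every sector. Hence $-nM-\|Z\|\le d_k\le\|Z\|$ for all nodes. A link with $b_e=M^2$ can be a bottleneck only if $3\|Z\|\ge M^2-nM$. The probability of this tends to zero, contradicting (P3).

\medskip\noindent\emph{Case 2: some $b(C)$ tends to $-\infty$.}
We find a cluster that, with conditional probability tending to one, has exactly one bottleneck outside itself.

Choose a strongly connected component $T$ that contains such a cycle, while no component strictly upstream of $T$ does. The sets $\mc C_k$, $k\in T$, coincide; call them $\mc C$. For $k\in T$ we have $\Omega_k=\{W\in\mc K\}$, where
$$\mc K=\{w\in\R^{\mc E}:w(C)\ge0\text{ for all }C\in\mc C\}.$$
In the rest of the proof, all probabilities are conditional on this event.

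\medskip\noindent\emph{The conditional law.}
Let $|w|^2=w'\Sigma^{-1}w$, and let $w^*$ be the point of $\mc K$ nearest to $b$ in this norm. The Kuhn--Tucker conditions give multipliers $\lambda_C\ge0$ with
\be\label{eq:kkt}\Sigma^{-1}(w^*-b)=\sum_{C\in\mc C}\lambda_C\1_C,\qquad\lambda_Cw^*(C)=0,\ee
where $\1_C$ is the incidence vector of $C$. Put $\Lambda(w)=\sum_C\lambda_Cw(C)$, so that $\Lambda(w^*)=0$. The density of $W$ is proportional to
\be\label{eq:dens}\1_{\mc K}(w)\exp\big(-\tfrac12|w-w^*|^2-\Lambda(w)\big).\ee
Let $I(u)=\int_{\mc K-w^*}\exp(-\tfrac12|uv|^2-\Lambda(uv))\,dv$. The set $\mc K-w^*$ is convex and contains the origin, so a change of variables gives $I(u)\ge u^{-|\mc E|}I(1)$ for $u\ge1$. Differentiating at $u=1$ yields
\be\label{eq:mom}\E|W-w^*|^2+\sum_{C\in\mc C}\lambda_C\,\E W(C)\le|\mc E|.\ee
Along a further subsequence, each $\lambda_C$ is either bounded or tends to infinity. In the second case we call $C$ \emph{critical}. Since $W(C)\ge0$ for all $C\in\mc C$, \eqref{eq:mom} shows that $W(C)\to0$ in probability for every critical cycle.

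\medskip\noindent\emph{Some cycle in $T$ is critical.}
Let $R=|w^*-b|$. For $C\in\mc C$ we have $-b(C)\le w^*(C)-b(C)=O(R)$, so $R\to\infty$. By \eqref{eq:kkt}, whose terms are non-negative, $\lambda_C=O(R)$. Also by \eqref{eq:kkt},
$$R^2=\sum_{C\in\mc C}\lambda_C\,(-b(C)).$$
A cycle strictly upstream of $T$ has $-b(C)$ bounded above, so it contributes at most $O(R)$. So does any non-critical cycle. If no cycle in $T$ were critical, we would get $R^2=O(R)$, which is impossible.

Let $S$ be the node set of a connected component of the union of the critical cycles in $T$. It is a cluster, and no link entering $S$ from outside lies on a critical cycle. For $k,k'\in S$, fix a path $Q_{kk'}$ from $k$ to $k'$ made of links of critical cycles.

For links inside $T$, the numbers $d_i+W_{ij}-d_j$ are non-negative, and around a cycle $C$ they add up to $W(C)$. On critical cycles they therefore tend to zero in probability. Thus
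\be\label{eq:tie}d_k+W(Q_{kk'})-d_{k'}\to0\quad\text{in probability, for all }k,k'\in S.\ee

\medskip\noindent\emph{Only one sector of $S$ has an outside bottleneck.}
Suppose that two distinct sectors $k,k'\in S$ have their bottlenecks outside $S$. Let $Q$ and $Q'$ be the shortest paths from $0$ to $k$ and to $k'$. These paths belong to a tree, so we may label the two sectors in such a way that $Q$ avoids $k'$. The last link $e$ of $Q'$ enters $S$ from outside. It belongs neither to $Q$ nor to $Q_{kk'}$. Hence the linear form
$$\ell(w)=w(Q')-w(Q)-w(Q_{kk'})$$
has coefficient one on $w_e$, and $-\ell(W)$ is the quantity in \eqref{eq:tie}.

There are finitely many such pairs $(\ell,e)$. Fix one, fix $r,h>0$, and let
$$H=\{w\in\mc K:|\ell(w)|<h,\ |w-w^*|\le r\}.$$
Increasing $w_e$ by $u\in[0,1]$ maps $\mc K$ into itself. On $H$ it divides the density \eqref{eq:dens} by at most a constant $K_r$. This constant depends on neither $M$ nor $h$, because $\sum_{C\ni e}\lambda_C$ is bounded. The translates of $H$ by $u=0,2h,4h,\dots$ with $u\le1$ are disjoint, and there are at least $1/(2h)$ of them. So $\P(W\in H)\le2hK_r$.

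By \eqref{eq:mom}, $\P(|W-w^*|>r)\le|\mc E|/r^2$. Use \eqref{eq:tie}, and let $M\to\infty$, then $h\to0$, then $r\to\infty$. We conclude that the probability of two outside bottlenecks tends to zero. By \eqref{eq:entry} there is at least one. Therefore
\be\label{eq:inside}\sum_{j,k\in S}\Phi_{jk}(b)\to|S|-1 .\ee

\medskip\noindent\emph{Conclusion.}
Since $b+M\1\in\mc K$, we have $R=O(M)$. By \eqref{eq:mom}, with probability tending to one, $\|W-b\|=O(M)$ and every critical cycle has length at most one. On that event every link has length at least $-O(M)$, so every link of a critical cycle has length at most $O(M)$. Hence $d_k-d_j\le W(Q_{jk})\le O(M)$ for $j,k\in S$. A link inside $S$ with $b_{jk}=M^2$ has length at least $M^2-O(M)$, so for large $M$ it is not a bottleneck.

Such links thus contribute $o(1)$ to \eqref{eq:inside}. Applying (P2) to the other links gives $\sum_{j,k\in S}A_{jk}\ge|S|-1$. This means $\kappa(S)\le1$, a contradiction.
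\end{proof}

\noindent\emph{Part (ii).}
First let $Z\sim N(0,\Sigma)$. Take $M$ from Lemma \ref{lem:box} and put $\mc B=[-M,M^2]^{\mc E}$. By Lemma \ref{lem:path}(ii), every $b\in\mc B$ satisfies
\be\label{eq:surv}1-D\ge\P\big(\textstyle\bigcap_k\Omega_k\big)\ge\P(\min_eZ_e\ge M)>0 .\ee
It is thus enough to show that, along any small-shock limit, an equilibrium with buffers in $\mc B$ eventually exists.

For small $\delta$ and $b\in\mc B$, equations \eqref{eq:price} with $\zeta=0$ have a unique solution $q(b)>0$, $\omega(b)$. It is continuous in $b$, and $\omega(b)\to A$ uniformly on $\mc B$.

The functions $\Psi$ and $\Phi$ are ratios of expectations of the form $\E f(b+Z)$, with $f$ Borel and $|f(w)|\le e^{\sigma+\delta\|w\|}$. They are continuous in $b$, because translation of the density is continuous in $L^1$ and Assumption \ref{ass} controls the tails. By Lemma \ref{lem:suff}(ii) and compactness, $\Psi\to\Phi$ uniformly on $\mc B$. So the continuous function $\Delta=\Psi-\omega$ eventually satisfies
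\be\label{eq:unif}|\Delta_e(b)-(\Phi_e(b)-A_e)|\le1/M\qquad\text{for all }b\in\mc B,\ e\in\mc E.\ee
Moreover $\sum_j\Delta_{jk}=0$ for every $k$.

For $u\in\mc B$ define $b(u)\in\mc B$ by $b_{jk}(u)=u_{jk}-\min_iu_{ik}-M$. By Brouwer's theorem, the map that sends $u$ to the Euclidean projection of $u+\Delta(b(u))$ on $\mc B$ has a fixed point $u$. Let $b=b(u)$; it satisfies (P1). At the fixed point, $\Delta_e(b)>0$ implies $u_e=M^2$, and $\Delta_e(b)<0$ implies $u_e=-M$.

If $\Delta_{jk}(b)>0$, then $\Delta_{ik}(b)<0$ for some $i$. So $\min_iu_{ik}=-M$ and $b_{jk}=u_{jk}=M^2$. By \eqref{eq:unif}, $b$ therefore satisfies (P2), and it also satisfies (P3) unless $\Delta(b)=0$. Lemma \ref{lem:box} forces $\Delta(b)=0$. Equation \eqref{eq:bank} holds with $\theta=\zeta=0$, so Lemma \ref{lem:suff}(i) gives the equilibrium.

Now let $Z$ have a density and be close to $N(0,\Sigma)$ in total variation. By \eqref{eq:surv}, the conditioning events have probability bounded below on $\mc B$. If the distance is small enough, \eqref{eq:surv} still holds and the new function $\Phi$ is within $1/(2M)$ of the Gaussian one on $\mc B$. Then \eqref{eq:unif} eventually holds with the Gaussian $\Phi$, and the proof is unchanged. Finally, a fixed translation of $Z$ is offset by the opposite translation of $b$, which changes $\omega$ by $O(\delta)$. \qed

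\subsection{Proof of Theorem \ref{th:leverage}}

There is nothing to prove if $D^*=1$. Otherwise apply Proposition \ref{prop:limit} to a subsequence along which $D\to D^*$. The events $\Omega_k$, $k\in\mc V$, all equal one event $\Omega_*$ of probability $1-D^*$. Let
$$H_k=\Omega_*\cap\{B_k=\{0\}\}=\Omega_*\cap\{d_j+b_{jk}>b_{0k}\text{ for all }j\in N_k\setminus\{0\}\}.$$
The second expression holds because all links into $k$ carry the same shock. It shows that $H_k$ is an increasing event in $(Z_1,\dots,Z_n)$. By \eqref{eq:entry} with $S=\mc V$, the union of the $H_k$ is $\Omega_*$ up to a null set.

Harris' inequality \cite{harris} states that decreasing events of independent random variables are non-negatively correlated. Together with \eqref{eq:news} it gives
\be\label{eq:harris}D^*=\P\Big(\bigcap_kH_k^c\Big)\ge\prod_k\big(1-\P(H_k)\big)\ge\prod_k\big(1-\omega_{0k}(1-D^*)\big).\ee

Next we bound the labor shares. In \eqref{eq:limdebt} we have $m_k=1-\omega_{0k}D^*$, so $e^{\zeta_k}\ge1+\underline\theta\,\omega_{0k}D^*$. By \eqref{eq:limprice},
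$$\beta_k/\omega_{0k}=\beta_k+(A'q)_k,\qquad q_k=e^{\zeta_k}\beta_k/\omega_{0k}.$$
Hence $q\ge A'q+(1+\underline\theta D^*)\beta$. Multiplying by the non-negative matrix $(I-A')^{-1}$ gives $q\ge(1+\underline\theta D^*)\1$. So $\beta_k/\omega_{0k}\ge1+\underline\theta(1-\beta_k)D^*$, and \eqref{eq:harris} yields \eqref{eq:gw}. In particular $D^*>0$, since $\beta_k<1$ in a cluster.

It remains to show that $0<D^*<1$ contradicts \eqref{eq:levcond}. Put $\alpha_k=1-\beta_k$, $u=\underline\theta+\beta_k/\alpha_k$ and $v=\underline\theta\alpha_k$. The $k$-th factor in the first product of \eqref{eq:gw} is $f_k(D^*)$, where $f_k(s)=\alpha_k(1+us)/(1+vs)$. We have $f_k(1)=1$ and
$$\frac{sf_k'(s)}{f_k(s)}=\frac{u-v}{1/s+u+v+uvs}.$$
Since $u>v$ and $uv\le1$, this is strictly increasing on $(0,1]$. Its value at $s=1$ is $c_k=\beta_k/(1+\underline\theta\alpha_k)$. Therefore $f_k(s)>s^{c_k}$ on $(0,1)$. Under \eqref{eq:levcond} we get $\prod_kf_k(D^*)>D^*$, contradicting \eqref{eq:gw}. \qed

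\subsection{Proof of Proposition \ref{prop:single}}

By \eqref{eq:sandwich}, a sector that shuts down has a direct supplier that shuts down. Tracing such suppliers backwards leads to a cycle, and hence to $o$. So $D=\P(y_o=0)$.

Suppose that $D$ does not tend to one, and apply Proposition \ref{prop:limit}. Fix a cycle $C$. For its sectors $\Omega_k=\Omega_o$, and we condition on this event. By \eqref{eq:news} with $J=N_k\setminus\{j\}$, each link $(j,k)$ of $C$ is a bottleneck with probability at least $\omega_{jk}>0$. Almost surely, $B_k$ is the set of predecessors of $k$ on shortest paths from $0$.

We show that each link of $C$ is almost surely a bottleneck, moving backwards from $o$. Every path from $0$ to $o$ contains exactly one shocked link. So the ranking of these paths is deterministic, and $B_o$ is almost surely constant. Hence the link of $C$ into $o$ is almost surely a bottleneck.

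Suppose that the same is true of all links of $C$ from some $k\ne o$ to $o$. Then almost surely no shortest path to $k$ passes through $o$, since otherwise there would be a cycle of bottlenecks. Paths that avoid $o$ have deterministic lengths, so $B_k$ is almost surely constant. Hence the link of $C$ into $k$ is almost surely a bottleneck.

By induction, $W(C)=0$ almost surely on $\Omega_o$. This contradicts Assumption \ref{ass}. \qed

\subsection{Proof of Theorem \ref{th:welfare}}

(i) Let $h=\sigma+\delta\|Z\|$. By \eqref{eq:sandwich}, $z_{jk}\ge e^{-h}A_{jk}y_k$ for all links, including those from labor. By the inequality of arithmetic and geometric means,
$$U\le\sum_kc_k\le\sum_ky_k\big(1-e^{-h}(1-\beta_k)\big)\le\sum_kz_{0k}\frac{e^h-1+\beta_k}{\beta_k}\le1+\frac{e^h-1}{\min_k\beta_k}.$$
In a collapse $U=0$. Since $\E[e^h-1]=O(\delta+\sigma)$, the claim follows.

(ii) Let $h=a^{-1}\delta\log(1/\delta)$. Take $z^0_{0k}=\beta_ky^0_k$, and $z^0_{jk}=e^hA_{jk}y^0_k$ for $j\in\mc V$. Take $c^0=\lambda\gamma$ and $y^0=\lambda(I-e^hA)^{-1}\gamma$, with $\lambda$ chosen so that total labor is one. As $\beta'(I-A)^{-1}\gamma=1$, we have $\lambda=1-O(h)$.

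By Markov's inequality, $\delta\|Z\|\le h$ with probability $1-O(\delta)$. On that event the vector with $x_k=e^{-h}$ for all $k\in\mc V$ is a subsolution of \eqref{eq:fill}. So there is no collapse, and $U\ge\lambda e^{-h}$.

(iii) It suffices to consider subsequences along which $D$ converges. If $D\to1$, use (i). Otherwise apply Proposition \ref{prop:limit}. Under either hypothesis \eqref{eq:limdebt} gives $\zeta=0$ in the limit, so $q\to\1$. The household orders $c^0_k$ proportional to $\gamma_k/q_k$. Since $\delta b\to0$, labor market clearing gives $c^0\to\gamma$. Thus $\E U=U(c^0)\,\E\prod_kx_k^{\gamma_k}\to\P(\bigcap_k\Omega_k)=1-\lim D$.

(iv) The taxes replace $A_{jk}$ by $\mu_{jk}A_{jk}$ in \eqref{eq:price} and \eqref{eq:limprice}, and leave \eqref{eq:fill2}, \eqref{eq:bank} and \eqref{eq:dev} as they are. The proofs of Proposition \ref{prop:limit}, Theorem \ref{th:cycle} and Proposition \ref{prop:single} use only that these coefficients are positive constants. \qed

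\subsection{Proof of Proposition \ref{prop:ring}}

Give all links the same buffer $b\in\R$, so that both links into $k$ have length $W_k=b+Z_k$. Let $s_k$ be the elasticity of the intermediate input, and let $\psi(b)=\E[\tau_ks_k]\in(0,1)$. By symmetry it does not depend on $k$.

Put $\eps_k=1-\psi(b)+\psi(b)\tau_{k-1}$ and let $\zeta(b)\ge0$ solve \eqref{eq:bank}. As in \cite[Proposition 2]{como}, the left-hand side of \eqref{eq:bank} is at most one at $\zeta=0$. It is strictly increasing and unbounded in $\zeta$, because $\eps_k>0$ and $\P(\tau_k\ge\eps_k)>0$. So $\zeta(b)$ is well defined. If
\be\label{eq:sym}\psi(b)=\alpha e^{\zeta(b)+\delta b},\ee
then $q_k=\beta e^{\zeta(b)+\delta b}/(1-\psi(b))$ solves \eqref{eq:price}, and Lemma \ref{lem:suff}(i) gives an equilibrium.

\medskip
(i) Let $g_k=\alpha e^{-\delta W_k/\nu}$ and $\rho=\prod_kg_k$. The variables $u_k=x_k^{-1/\nu}$ satisfy $u_k=g_k(\beta/\alpha+u_{k-1})$. Hence $x=0$ if $\rho\ge1$, and otherwise
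$$u_k=\frac{\beta}{\alpha}\cdot\frac{g_k+g_kg_{k-1}+\dots+g_k\cdots g_{k-n+1}}{1-\rho},\qquad s_k=\frac{g_ku_{k-1}}{u_k}.$$
By dominated convergence, $\psi$ and $\zeta$ are continuous. When $\rho<1$ we have $\prod_ks_k=\rho$ and $s_k\le1$. It follows that $s_k\ge\rho$ and $x_{k-1}/x_k\ge g_k^\nu$.

Write $\log g_k=Y_k-T$, with $T=-n^{-1}\log\rho$. The vector $Y$ is independent of $T$ and its law does not depend on $b$. The variable $T$ is Gaussian with fixed variance, and its mean tends to $-\infty$ as $b\to-\infty$. On $\{T>0\}$ we have $x_k=(1-e^{-nT})^\nu f(T,Y)$. Here $f$ is continuous, positive, independent of $b$, and at most a constant times $e^{\nu(T-Y_k)}$.

Consider the probability measure $\tau_k\,d\P$. Under it, the density of $T$ is proportional to a fixed positive integrable function on $(0,\infty)$ times $e^{-\lambda T}$, where $\lambda\to\infty$ as $b\to-\infty$. So $T\to0$ in probability. Given $T$, the law of $Y$ is its original law reweighted by $f(T,\cdot)$, and these laws are tight for $T\in[0,1]$.

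Consequently, as $b\to-\infty$, $\psi(b)\ge\E[\tau_k\rho]\to1$, and
$$\E\min\{\tau_k,\eps_k\}\ge\psi(b)\,\E[\tau_k\min\{1,g_k^\nu\}]$$
stays away from zero. So $\zeta(b)$ stays bounded. The left-hand side of \eqref{eq:sym} thus exceeds the right-hand side for very negative $b$. The opposite holds for large $b$, so a solution exists.

\medskip
(ii) This is condition \eqref{eq:levcond}.

\medskip
(iii) Labor is the only bottleneck of $k$ exactly when $d_{k-1}>0$, that is, when $W_{k-1}+\dots+W_{k-m}>0$ for $m=1,\dots,n$. So the left-hand side of \eqref{eq:ring} is $\Phi_{0k}(b)$.

Let $\bar W$ be the average of the $W_k$. The vector $W-\bar W\1$ is independent of $\bar W$, and its law does not depend on $b$. Given $\bar W=w\ge0$, the probability that the first $n-1$ partial sums are positive is continuous and strictly increasing in $w$, and tends to one as $w\to\infty$. At $w=0$ it equals $1/n$, because almost surely exactly one cyclic shift has this property.

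The law of $\bar W$ given $\bar W>0$ increases strictly with $b$ in the likelihood ratio order. It concentrates at $0$ as $b\to-\infty$ and escapes to infinity as $b\to+\infty$. Hence $\Phi_{0k}$ increases continuously and strictly from $1/n$ to $1$, so $b^*$ exists and is unique.

With $\theta=0$ we have $\zeta=0$. By Lemma \ref{lem:suff}(ii), $\psi(b)-\alpha e^{\delta b}\to\beta-\Phi_{0k}(b)$ for each $b$. The limit changes sign at $b^*$, so \eqref{eq:sym} has solutions that tend to $b^*$. Lemma \ref{lem:path} gives the limit of $D$. \qed

\end{document}
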